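# Double-k Order and a Third Ordered Phase in the Mean-Field Theory of the Dipolar Pyrochlore Antiferromagnet Gd₂Ti₂O₇

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Heisenberg pyrochlore antiferromagnet with dipolar interactions has an almost flat line of soft modes along [111]. Its mean-field order has been described as partial order at $\mathbf k=(\frac12\frac12\frac12)$, with a quarter of the spins paramagnetic, followed on cooling by order at $\mathbf k=0$. We treat the nonlinear mean-field problem analytically, with no cutoff on the dipolar sum, and revise both steps. The partially ordered 1-k and 4-k states are shown to be saddle points at every temperature at which they exist, and a 2-k state always has a lower free energy. This holds for every spin, every ratio of dipolar to antiferromagnetic exchange coupling, and any second- and third-neighbor exchange. Just below $T_c$, the minima among all $(\frac12\frac12\frac12)$ structures are the 24 domains of the 2-k state. We also find a third ordered phase, in which $(\frac12\frac12\frac12)$ and $\mathbf k=0$ order coexist. The results give a mechanism for the 2-k order observed in Gd₂Ti₂O₇.

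## I. INTRODUCTION

In a highly frustrated magnet the dominant exchange leaves many states degenerate, and weak interactions decide among them. Classical Heisenberg spins on the pyrochlore lattice are an extreme case, since nearest-neighbor antiferromagnetic exchange produces no order at all [1,2]. In Gd₂Ti₂O₇ the dipolar coupling is about one fifth of the exchange. Raju *et al.* [3] observed a transition in this material near 1 K. They studied the mean-field free energy to quadratic order and found a line of degenerate soft modes along [111], which left the ordered state undetermined.

Palmer and Chalker [4] showed that on such a line the quartic term selects six $\mathbf k=0$ states, called PC states below. Numerical Ewald sums then revealed a very weak dispersion favoring the L points, $\mathbf k=(\frac12\frac12\frac12)$ [5,6]. Enjalran and Gingras [5] compared the partially ordered 1-k state with the PC states and obtained two successive transitions. Further-neighbor exchange, multi-k states and fluctuations were examined in Refs. [6–8].

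The closest work to ours is that of Javanparast *et al.* [9]. They showed that the quartic free energy of the four L modes has O(4) symmetry, and that the 1-k and 4-k states are degenerate in mean-field theory. They found that fluctuations favor 4-k order at $T_c$. Their simulations also suggested a 2-k state at lower temperature. Neutron data, first interpreted as 1-k [10] and then as 4-k [11], now support a 2-k structure at low temperature [12].

In this work we derive the selection of the 2-k state from the Hamiltonian of Ref. [3]. The main result is that the two partially ordered states are never even metastable in mean-field theory. We then identify the order that appears at $T_c$, and show that the two-step sequence of Ref. [5] misses a phase. All results concern the mean-field free energy. The numerical constants come from the leading terms of rapidly convergent series given in the text.

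## II. MODEL AND METHOD

### A. Mean-field free energy

We measure lengths in units of the nearest-neighbor distance and take

$$H=\sum_{i<j}\mathbf S_i\cdot\mathcal J_{ij}\mathbf S_j,\qquad \mathcal J_{ij}=J_{ij}+D\,\frac{1-3\hat{\mathbf r}_{ij}\hat{\mathbf r}_{ij}^T}{r_{ij}^3}.\tag{2.1}$$

Here $J_{ij}=J,J_2,J_3$ for first, second and third neighbors. Positive exchange is antiferromagnetic, and $J,D>0$. The spins are classical unit vectors or quantum spins of any size.

Let $Z(h)$ be the partition function of one spin in a field $h$, and let $\langle\cdots\rangle$ denote an average over sites. The mean-field free energy per site is

$$F[\mathbf m]=\tfrac12\langle\mathbf m\cdot\mathcal J\mathbf m\rangle+\langle\phi(|\mathbf m|)\rangle,\qquad \phi(m)=\sup_h\Big[hm-T\ln\frac{Z(h)}{Z(0)}\Big].\tag{2.2}$$

We need one property of $\phi$, which we obtain from the Lee–Yang product representation [13]. Up to a constant, $Z$ is $\sinh x/x$ or $\sinh[(2S+1)x]/\sinh x$, with $x\propto h/T$. Its zeros are imaginary, so $Z(h)=Z(0)\prod_j(1+h^2/\alpha_j)$ with $\alpha_j>0$. With $s=h^2$, the ratio $\nu=h/m=\phi'(m)/m$ therefore obeys

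$$\frac1{\nu(s)}=2T\sum_j\frac1{s+\alpha_j}.$$

The Cauchy–Schwarz inequality gives $[\sum(s+\alpha_j)^{-2}]^2<\sum(s+\alpha_j)^{-1}\sum(s+\alpha_j)^{-3}$, which says that $\nu''<0$. Hence

$$\nu(s)\ \text{is increasing and strictly concave.}\tag{2.3}$$

Write $\phi=\frac12\nu_0m^2+\frac14\kappa_4m^4+\frac16\kappa_6m^6+\cdots$. Then $\nu=\nu_0+\kappa_4s/\nu_0^2+(\kappa_6-2\kappa_4^2/\nu_0)s^2/\nu_0^4+\cdots$, so that

$$\kappa_4>0,\qquad \kappa_6<2\kappa_4^2/\nu_0.\tag{2.4}$$

For classical spins $\nu_0=3T$ and $\kappa_4=9T/5$.

### B. Layer modes

Label a site by the center $\mathbf R$ of its "up" tetrahedron and by its sublattice $a=0,\dots,3$. The unit vectors $\mathbf z_a$ from the center to the corners satisfy $\mathbf z_a\cdot\mathbf z_b=-\frac13$ for $a\ne b$. Define

$$\mathbf e_{ab}=\tfrac{3}{\sqrt8}\,\mathbf z_b\times\mathbf z_a.$$

With either index fixed, the three nonzero $\mathbf e_{ab}$ are coplanar unit vectors at 120°.

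The sublattices $a\neq b$ form kagomé planes normal to $\mathbf z_b$, with spacing $\ell=\sqrt{8/3}$. We number these planes by $n_b=\mathbf R\cdot\mathbf z_b/\ell$. The four integers $n_b$ sum to zero, and any three of them vary independently. A *layer configuration* is

$$\mathbf m_{\mathbf R,a}=\sum_{b\ne a}f_b(n_b)\,\mathbf e_{ab}.\tag{2.5}$$

The pattern $\mathbf e_{ab}$ on one kagomé plane is invariant under in-plane translations and threefold rotations. Treated as a polar vector field, it is odd under the lattice mirrors containing $\mathbf z_b$. Its molecular field has the same symmetry. That field therefore vanishes on sublattice $b$, and is proportional to the same pattern on every parallel kagomé plane.

It follows that $f_b(n)=e^{in\theta}$ gives an exact eigenvector of $\mathcal J$, with eigenvalue

$$\epsilon(\theta)=t_0+2\sum_{n\ge1}t_n\cos n\theta.$$

This is the soft line of Ref. [3]. We set

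$$\lambda=-\epsilon(\pi),\qquad \delta=\epsilon(0)-\epsilon(\pi),\qquad \mathcal K=\mathcal J+\lambda,\qquad r=\lambda-\nu_0.$$

The L modes become unstable at the temperature $T_c$ where $r=0$.

Let $\mathcal L$ be the 48-dimensional space of *all* configurations built from the four L wave vectors. Its soft modes are

$$\mathbf M[\psi]_{\mathbf R,a}=\sum_{b\ne a}\psi_b(-1)^{n_b}\mathbf e_{ab},\qquad \mathcal K\mathbf M=0,\qquad\langle M^2\rangle=\tfrac34|\psi|^2.$$

We call $\psi$ a $p$-k direction if exactly $p$ of its components are nonzero and these have equal magnitude.

### C. The harmonic generated by the soft modes

The selection is controlled by

$$\mathbf g[\psi]=(|\psi|^2-M^2)\,\mathbf M.\tag{2.6}$$

On sublattice $a$ we have $M^2=\sum_bf_b^2-\sum_{b<c}f_bf_c$, where $f_b=\psi_b(-1)^{n_b}$ and the indices differ from $a$. In $M^2\mathbf M$, the product of three different $f$'s multiplies $\sum_b\mathbf e_{ab}=0$. The remaining terms give

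$$\mathbf g=\sum_b\psi_b(-1)^{n_b}\sum_{c\ne b}\psi_c^2\,\mathbf y^{bc},\qquad 
\mathbf y^{bc}_a=\begin{cases}0&a=b,\\ \mathbf e_{cb}&a=c,\\ \mathbf e_{ac}&\text{otherwise.}\end{cases}\tag{2.7}$$

Each $\mathbf y^{bc}$ has $\sum_a|\mathbf y^{bc}_a|^2=3$. Its overlap with the soft pattern $\mathbf e_{ab}$ is $1-\frac12-\frac12=0$. Also $\sum_{c\neq b}\mathbf y^{bc}=0$, so for each $b$ the three patterns lie at 120° in a plane. The eight-dimensional space $\mathcal Y$ spanned by the $(-1)^{n_b}\mathbf y^{bc}$ is thus orthogonal to all the soft modes.

Tetrahedral rotations permute the pairs $(b,c)$ transitively, and different $b$ carry different wave vectors. A quadratic form on a plane is isotropic if it takes equal values on three unit vectors at 120°. Every quadratic form with the lattice symmetry is therefore a multiple of the squared norm on $\mathcal Y$. In particular,

$$\langle\mathbf v\cdot\mathcal K\mathbf v\rangle=\Delta\langle v^2\rangle\qquad(\mathbf v\in\mathcal Y).\tag{2.8}$$

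From $\langle\mathbf g\cdot\mathbf M\rangle=0$ and Eq. (2.7) we obtain

$$\langle M^4\rangle=\tfrac34|\psi|^4,\qquad \langle g^2\rangle=\tfrac34I,\qquad\langle M^6\rangle=\tfrac34(|\psi|^6+I).\tag{2.9}$$

The first identity is the O(4) symmetry found in Ref. [9]. In terms of $x_b=\psi_b^2$ and their elementary symmetric polynomials $E_n$,

$$I=\tfrac12\sum_bx_b\sum_{\substack{c<d\\c,d\ne b}}(x_c-x_d)^2=E_1E_2-6E_3.$$

Thus $I$ vanishes only in the 1-k and 4-k directions. There $\mathbf g=0$, so three quarters of the sites have $|\mathbf M|=|\psi|$ and the others have no moment.

At the other extreme,

$$I\le|\psi|^6/4,\quad\text{with equality only in the 2-k directions.}\tag{2.10}$$

To see this, take $E_1=1$ and $x_0\ge x_1\ge x_2\ge x_3$. Replacing $(x_2,x_3)$ by $(x_2+x_3,0)$ increases $I$ by $x_2x_3[6(x_0+x_1)-1]\ge0$. Schur's inequality for three variables, $4E_2\le1+9E_3$, then gives $I\le\frac14-\frac{15}4x_0x_1(x_2+x_3)$. When $x_2=x_3=0$ we have $I=x_0x_1$. This proves Eq. (2.10), and shows that the maxima on the sphere $|\psi|=1$ are nondegenerate.

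### D. Dipolar sums

We evaluate the sums plane by plane [14]. At an L point the kagomé planes decouple from the triangular planes between them. The reason is that inversion about a triangular-plane site exchanges kagomé planes of opposite sign. The couplings $J_2$ and $J_3$ drop out at L, as noted in Ref. [5]: within each block, a site has as many such neighbors in its own plane as in the two adjacent ones, sublattice by sublattice.

*One plane.* Let $\mathbf a_1,\mathbf a_2,\mathbf a_3$ be in-plane lattice vectors of length 2 that sum to zero. With the origin at a hexagon center, the three sites lie at $\mathbf a_j/2$. The soft pattern has moments $\mathbf a_j/2$, up to an overall sign.

The sum of $1/r^3$ over the unit triangular lattice is $6\zeta(\frac32)L_{-3}(\frac32)=11.0342$. One eighth of this, $A_0=1.3793$, is the sum over a site's own sublattice. One third of the remainder, $A_1=3.2183$, is the sum over another sublattice.

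We also need the sum $A_2$ of $\cos2\varphi/r^3$ over another sublattice, with $\varphi$ measured from the bond. Poisson summation along rows parallel to the bond gives

$$A_2=\tfrac74\zeta(3)-\frac{\pi^2}{27}+2\sum_{n,l\ge1}(-1)^{l(n+1)}\Big[\frac{2\pi l}{\sqrt3\,n}K_1(\sqrt3\pi nl)-\frac{4\pi^2l^2}{3}K_2(\sqrt3\pi nl)\Big].$$

The Bessel terms with $nl=1$ and $nl=2$ contribute $-0.0660$ and $-0.0006$, and $A_2=1.6715$.

Let $\mathcal R_{jk}$ be the in-plane reflection that fixes the direction of the bond $jk$, and let $\Pi=\mathrm{diag}(-\frac12,-\frac12,1)$. The single-plane matrix has diagonal blocks $DA_0\Pi$ and off-diagonal blocks $2J+DA_1\Pi-\frac32DA_2\mathcal R_{jk}$, where $\mathcal R_{jk}$ annihilates the normal component. The soft pattern has the eigenvalue

$$-2J-\big[3A_2-\tfrac12(A_1-A_0)\big]D=-2J-4.095D.$$

The remaining modes, obtained using $\mathcal R_{12}+\mathcal R_{23}+\mathcal R_{31}=0$, are listed in Table I.

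**Table I.** Single-plane modes, with energies measured from the soft mode. Here $\mathbf u$ is any in-plane vector and $kl$ is the bond opposite site $j$.

| Pattern | Energy |
|---|---|
| Soft pattern rotated by 90° in the plane | $10.03D$ |
| Normal to the plane, uniform | $6J+11.91D$ |
| Normal to the plane, zero sum (twofold) | $2.256D$ |
| In plane, basis $\mathbf m_j=\mathbf u$ and $\mathbf m_j=\mathcal R_{kl}\mathbf u$ (twofold) | $\begin{pmatrix}6J+0.187D&2.507D\\2.507D&5.014D\end{pmatrix}$ |

*Different planes.* Label the in-plane reciprocal vectors by the integers $l_j=\mathbf G\cdot\mathbf a_j/2\pi$, so that $G^2=\frac23\pi^2\sum l_j^2$. Put $\sigma_j=(-1)^{l_j}$. The shift between successive planes gives a phase $\vartheta=2\pi(l_1-l_2)/3$. Differentiating the two-dimensional Fourier series of $1/r$ twice, we find the dipolar coupling of planes a distance $n\ell$ apart:

$$T_n=\frac{\pi D}{\sqrt3}\sum_{\mathbf G\ne0}Ge^{-nG\ell}\;\sigma\sigma^T\otimes\mathrm{Re}\big[e^{in\vartheta}(\hat{\mathbf G}+i\mathbf z_b)(\hat{\mathbf G}+i\mathbf z_b)^T\big].\tag{2.11}$$

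Projection on the soft pattern gives

$$t_n^{\rm dip}=\frac{\pi^3D}{3\sqrt3}\sum_{\mathbf G\ne0}\Big(\sum_j\sigma_jl_j\Big)^2\,\frac{e^{-nG\ell}}{G}\cos n\vartheta.\tag{2.12}$$

The six shortest vectors, of type $(1,-1,0)$, contribute nothing, which explains why the soft line is so flat. The six of type $(2,-1,-1)$ give $(16\pi^2/\sqrt3)e^{-2\pi n\ell}D$. The next nonvanishing shell changes $t_1$ by $-9\times10^{-6}D$. Hence $t_1^{\rm dip}=3.181\times10^{-3}D$ and $t_2=1.1\times10^{-7}D$.

Exchange adds $3J_3-J_2$ to $t_1$, and therefore

$$\lambda=2J+4.101D,\qquad \delta=0.01272D-4J_2+12J_3.\tag{2.13}$$

For classical spins with $D=0.2J$ and $J_2=J_3=0$, the L and $\mathbf k=0$ instabilities lie at $0.9401J$ and $0.9392J$. These agree with the Ewald values $0.94008J$ and $0.93923J$ of Ref. [5].

For the other modes a bound suffices. The last factor in Eq. (2.11) has norm one, and the sum of $\sigma\sigma^T$ over the shortest shell has norm 8. That shell, with $n=1$, contributes at most $0.282D$ to the norm of the interplane coupling $2\sum_n(-1)^nT_n$. Using $\|\sigma\sigma^T\|=3$, all other terms contribute less than $0.021D$. The total is below $0.31D$. The same bound holds for the triangular planes, whose single-plane eigenvalues are $-DA_0/2$ and $DA_0$.

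For $D\le J$ the lowest entry of Table I is $2.256D$. Thus

$$\mathcal K\ge\Delta_0\equiv1.94D\quad\text{on the part of }\mathcal L\text{ orthogonal to the soft modes}\qquad(D\le J).\tag{2.14}$$

Finally, the in-plane part of $\mathbf y^{bc}$ is $\frac23\mathbf u+\frac13\mathcal R_{kl}\mathbf u$ with $\mathbf u=\mathbf e_{cb}$. Its normal part has zero sum and carries $\frac49$ of the squared norm. Table I then gives a single-plane energy $\frac83J+2.757D$. Including the interplane terms,

$$\tfrac83J+2.4D<\Delta<\tfrac83J+3.1D.$$

Since $\frac32\lambda=3J+6.15D$, we conclude that for all $J,D>0$ and all $J_2,J_3$,

$$0<\Delta<\tfrac32\lambda.\tag{2.15}$$

## III. RESULTS

### A. Instability of partial order at all temperatures

Put $U(m)=\phi(m)-\frac12\lambda m^2$. For $0<T<T_c$, let $m_0$ be the moment at which $\nu=\lambda$. The 1-k and 4-k states $\mathbf M[\psi]$ with $|\psi|=m_0$ solve the mean-field equations exactly. Their common free energy is $F_{\rm P}=\frac34U(m_0)$.

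**Result 1.** *For every spin, all $J,D>0$, all $J_2,J_3$ and all $0<T<T_c$:*

*(a) the 1-k and 4-k states are not local minima of $F$;*

*(b) there is a 2-k state with $F<F_{\rm P}$.*

We first prove (a). The curvature of $U$ is $-r$ on the sites without a moment. On the ordered sites it is zero across the moment, and $k=\phi''(m_0)-\lambda>0$ along it. Differentiating $m=h/\nu(h^2)$ gives $2/k=1/(s\nu')-2/\lambda$. Concavity gives $s\nu'<\nu-\nu_0=r$. Therefore

$$\frac1r-\frac2k<\frac2\lambda.\tag{3.1}$$

Let $\eta\perp\psi$ and $\mathbf v=\mathbf M[\eta]$. Let $\mathbf v'\in\mathcal Y$ be the derivative of $\mathbf g$ at $\psi/|\psi|$ in the direction $\eta$. By Eq. (2.6), $\mathbf v'=\mathbf v$ on the empty sites and $\mathbf v'=-2(\hat{\mathbf m}\cdot\mathbf v)\hat{\mathbf m}$ on the ordered sites.

Let $N$ be the contribution of the empty sites to $\langle v^2\rangle$. We can choose $\eta$ so that $N>0$, because at an empty site the map $\eta\mapsto\mathbf M[\eta]$ is nonzero and annihilates $\psi$. Since $\langle\mathbf v\cdot\mathbf v'\rangle=0$, the ordered sites contribute $N/2$ to $\langle(\hat{\mathbf m}\cdot\mathbf v)^2\rangle$. It follows that $\langle v'^2\rangle=3N$.

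The second variation of $F$ along $\mathbf v+t\mathbf v'$ is then

$$N\Big[3\Delta t^2-r(1+t)^2+\frac k2(1-2t)^2\Big].$$

The bracket has discriminant $6kr\,[3-\Delta(1/r-2/k)]$, which is positive by Eqs. (2.15) and (3.1). The second variation is therefore negative for some $t$. This proves (a) for both states.

For (b), take $\psi=(1,1,0,0)$. Three quarters of the sites have $|\mathbf M|=1$ and $\mathbf g=\mathbf M$. The others have $|\mathbf M|=\sqrt3$ and $\mathbf g=-\mathbf M$. By combining $\mathbf M$ and $\mathbf g$ we can give these two classes arbitrary moments $x$ and $y$, with

$$F_2(x,y)=\tfrac34U(x)+\tfrac14U(y)+\frac{\Delta}{16}(\sqrt3x-y)^2.\tag{3.2}$$

This increases with $\Delta$, so it suffices to treat $\Delta=\frac32\lambda$. We choose units with $\lambda=1$.

The minimum over $x,y\ge0$ is negative because $r>0$. It is not on an axis, because the last term of Eq. (3.2) decreases linearly on leaving an axis. It is not at saturation, where $\phi'$ diverges. The minimum is thus a stationary point. With $\nu_1=\phi'(x)/x$ and $\nu_2=\phi'(y)/y$, it satisfies

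$$(\nu_1-\tfrac14)x=\tfrac{\sqrt3}4y,\qquad(\nu_2-\tfrac14)y=\tfrac{3\sqrt3}4x.$$

Multiplying these equations, and writing $u=1/\nu_1$ and $v=1/\nu_2$, we get

$$v=\frac{4-u}{1+2u}.\tag{3.3}$$

Regard $\Psi=\nu m^2-2\phi(m)$ as a function of $\nu$. Subtracting $\frac12(x\partial_x+y\partial_y)F_2=0$ from $F_2$ gives

$$\min F_2=-\tfrac18[3\Psi(\nu_1)+\Psi(\nu_2)],\qquad\text{while}\qquad F_{\rm P}=-\tfrac38\Psi(1).$$

Now $d\Psi/d\nu=m^2=s(\nu)/\nu^2$, and $s(\nu)$ is convex by Eq. (2.3). Hence $s(\nu)=\int(\nu-\xi)_+\,d\mu(\xi)$ for a positive measure $\mu$, which has an atom at $\xi=\nu_0<1$. Integration gives

$$\Psi(\nu)=\int w(\nu/\xi)\,d\mu(\xi),\qquad w(z)=\begin{cases}\ln z+1/z-1&z\ge1,\\0&z<1.\end{cases}$$

It remains to examine the sign of

$$W(\xi)=3w(\nu_1/\xi)+w(\nu_2/\xi)-3w(1/\xi).$$

Clearly $W\geq0$ for $\xi\ge1$. We show that $W>0$ for $\xi<1$. If $u<1$, this follows because $w$ is increasing. If $u=1$, then $v=1$ and $W=w(1/\xi)>0$.

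If $u>1$, then $\nu_1<1<\nu_2$. For $\xi\le\nu_1$, the inequality $z-1\ge\ln z$ gives

$$W=\xi(3u+v-3)-1-\ln(u^3v\xi)\ \ge\ \ln\frac{3u+v-3}{u^3v}.$$

This is positive, because Eq. (3.3) implies

$$3u+v-3-u^3v=\frac{(u-1)^4}{1+2u}.$$

For $\nu_1\le\xi\le1$, we have $W=2\ln\xi+(v-3)\xi+2-\ln v$. This is concave and positive at both ends of the interval.

Thus $\int W\,d\mu>0$ and $\min F_2<F_{\rm P}$, which proves (b).

Result 1 also holds with an easy-plane anisotropy $K(\mathbf S\cdot\mathbf z_a)^2$ of any strength $K\ge0$. Every configuration used above lies in the local easy planes, so we need only that $Z$ has imaginary zeros for an in-plane field. Suzuki and Fisher [15] proved this for spin-½ ferromagnets whose coupling along the field is at least as large as the magnitudes of the other two couplings. A spin $S$ with easy-plane anisotropy is a limit of $2S$ such spins with strong isotropic coupling, and a classical spin is a further limit. Hurwitz's theorem keeps the zeros imaginary in both limits.

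### B. The ordered state at $T_c$

We return to $K=0$.

**Result 2.** *Let $D\le J$. For $T$ sufficiently close to $T_c$ from below, $F$ has exactly 24 minimizers on $\mathcal L$, one for each 2-k direction.*

At $r=0$ the only minimizer is $\mathbf m=0$, so the minimizers are small when $r$ is small. Write $\mathbf m=\mathbf M[\psi]+\boldsymbol\chi$, with $\boldsymbol\chi$ orthogonal to the soft modes. By Eq. (2.14) and the implicit function theorem, the optimal $\boldsymbol\chi$ is a unique analytic function of $\psi$ and $r$.

The leading coupling is $-\kappa_4\langle\mathbf g\cdot\boldsymbol\chi\rangle$, so $\boldsymbol\chi\simeq\kappa_4\mathcal K^{-1}\mathbf g$. The symmetry argument for Eq. (2.8) gives $\langle\mathbf g\cdot\mathcal K^{-1}\mathbf g\rangle=\langle g^2\rangle/\Delta_*$ for a constant $\Delta_*$. The Cauchy–Schwarz inequality gives $\Delta_*\le\Delta$. Using Eq. (2.9),

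$$F=\tfrac34U(|\psi|)-C\,I(\psi)+O(r|\psi|^6+|\psi|^8),\qquad C=\frac38\Big(\frac{\kappa_4^2}{\Delta_*}-\frac{\kappa_6}3\Big).\tag{3.4}$$

At $T_c$, Eqs. (2.4) and (2.15) yield

$$C>\tfrac38\kappa_4^2\Big(\frac1\Delta-\frac2{3\lambda}\Big)>0.$$

Minimizing over the amplitude gives $|\psi|^2=r/\kappa_4+O(r^2)$. Up to a constant, what remains is the smooth angular function $-(r/\kappa_4)^3[CI(\hat\psi)+O(r)]$. By Eq. (2.10), its minima lie near the 2-k directions, and by nondegeneracy there is exactly one near each.

Each minimum therefore has all the symmetries of its direction. For $(1,1,0,0)$ these include a translation reversing $\psi_2$ and $\psi_3$, and a twofold rotation exchanging $\psi_0$ and $\psi_1$. The minimum thus lies exactly in the 2-k direction. The 24 directions are related by lattice symmetries, which completes the proof.

The same argument applies to *all* configurations on any fixed periodic cell containing the L points, provided that the four L modes are the only lowest modes of $\mathcal J$. Reference [5] established this numerically for $J_2=J_3=0$ and $D/J\le5.6$. With that input the 2-k states are the absolute minima near $T_c$, in an interval that our argument allows to depend on the cell.

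### C. Competition with $\mathbf k=0$ order

When $0<\delta\ll D$, the whole soft line becomes unstable within a narrow temperature range. The leading-order Landau problem is to minimize

$$F_4=\tfrac12\langle\mathbf m\cdot(\mathcal K-r)\mathbf m\rangle+\tfrac14\kappa_4\langle m^4\rangle\tag{3.5}$$

over the layer configurations (2.5), keeping only the coupling $t_1=\delta/4$ of adjacent planes. We solve this problem exactly, and return to the untruncated $F$ in Sec. III D.

**Result 3.** *The minimum of $F_4$ over sequences $f_b$ of arbitrary period is attained with period two. There is a threshold $r_*$, with $(4+2\sqrt6)\delta\le r_*\le9\delta$, such that the period-two minimizers are:*

- *pure L states for $0<r\le4\delta$;*
- *states with both L and $\mathbf k=0$ components for $4\delta<r<r_*$;*
- *the PC states for $r>r_*$.*

Fix three of the four sequences. Since any three plane indices vary independently, $F_4$ is an average over $n$ of a symmetric function of $f_b(n)$ and $f_b(n+1)$. Choose the consecutive pair on which this function is smallest, and repeat it periodically. This cannot raise $F_4$. Doing so for each $b$ in turn leaves

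$$\mathbf m=\boldsymbol\omega\times\mathbf z_a+\mathbf M[\psi]\tag{3.6}$$

for some vector $\boldsymbol\omega$.

We use $\sum_a\mathbf z_a=0$, $\sum_a\mathbf z_a\mathbf z_a^T=\frac43$ and $(\boldsymbol\omega\times\mathbf z_a)\cdot\mathbf e_{ab}=\boldsymbol\omega\cdot(3\mathbf z_b+\mathbf z_a)/\sqrt8$ to find

$$4\langle m^4\rangle=(\tfrac43+P)\omega^4+\sum_b\psi_b^2\big[4\omega^2+12(\boldsymbol\omega\cdot\mathbf z_b)^2\big]+3|\psi|^4,$$

where $P=\sum_a(\hat{\boldsymbol\omega}\cdot\mathbf z_a)^4$. It is best to put $\psi$ on those $b$ for which $|\hat{\boldsymbol\omega}\cdot\mathbf z_b|$ takes its smallest value, $\gamma$.

Set $X=\kappa_4|\psi|^2/r$, $Y=\kappa_4\omega^2/r$ and $\rho=1-\delta/r$. In units of $r^2/(16\kappa_4)$,

$$\begin{aligned}F_4&=-6X-\tfrac{16}3\rho Y+3X^2+(4+12\gamma^2)XY+(\tfrac43+P)Y^2\\
&=-3+3\big[X-1+(\tfrac23+2\gamma^2)Y\big]^2-(p-12\gamma^2)Y+qY^2,\end{aligned}\tag{3.7}$$

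with $p=\frac{16}3\rho-4$ and $q=P-8\gamma^2-12\gamma^4$. If $\varphi$ is the azimuth of $\boldsymbol\omega$ about $\mathbf z_b$, then

$$P=\tfrac{28}{27}\gamma^4+\tfrac89(1-\gamma^2)-\tfrac{16\sqrt2}{27}\gamma(1-\gamma^2)^{3/2}\cos3\varphi.\tag{3.8}$$

The best pure L state has $F_4=-3$. For $\rho>0$, the best uniform states have $P=\frac49$, with $\boldsymbol\omega$ along a cubic axis. These are the PC states, and they have $F_4=-4\rho^2$. A minimum with $X,Y>0$ requires

$$q\ge0,\qquad2qY=p-12\gamma^2.\tag{3.9}$$

For $r\le4\delta$ we have $p\le0$, and Eq. (3.9) has no solution with $Y>0$. Uniform states have $F_4\ge-\frac94$, so the pure L states win.

For $r>4\delta$, the choice $\gamma=0$, $Y=3(\rho-\frac34)$, $X=1-\frac23Y$ gives

$$F_4=-3-8(\rho-\tfrac34)^2.\tag{3.10}$$

This is below $-3$. It is also below $-4\rho^2$ when $r<(4+2\sqrt6)\delta\simeq8.90\,\delta$.

At $r=9\delta$ we have $p=\frac{20}{27}$, and the PC value is $-3-\frac{13}{81}$. A mixed minimum would have $\gamma^2\le\frac5{81}$ and $F_4=-3-(p-12\gamma^2)^2/(4q)$. Equation (3.8) gives $q\ge\frac89-0.839\gamma-\frac{80}9\gamma^2-11\gamma^4$, and hence

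$$\tfrac{52}{81}q-(p-12\gamma^2)^2\ge0.0219-0.539\gamma+12.07\gamma^2-151.1\gamma^4.$$

For $\gamma\le0.2$ the right side is at least $0.0219-0.539\gamma+6\gamma^2>0$. For $0.2\le\gamma\le\sqrt5/9$ it exceeds $\gamma(2.74\gamma-0.539)>0$. The PC states therefore win at $r=9\delta$.

Increasing $\rho$ at fixed $r-\delta$ raises the free energy of every state with $\psi\ne0$ and leaves the PC states unchanged. There is thus a single threshold $r_*$, which proves Result 3.

The uniform component appears continuously at $r=4\delta$, by Eq. (3.9). The transition at $r_*$ is of first order, since the PC states remain locally stable there, with $\partial F_4/\partial X=12\rho-6>0$.

### D. The intermediate phase without truncation

**Result 4.** *Take classical spins with $J_2=J_3=0$ and $0<D\le J/5$, which includes the case of Ref. [3]. At $r=8\delta$, a mixed state of the form (3.6) has a lower free energy (2.2) than the PC states and than every state in $\mathcal L$.*

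We need two bounds on $\phi$:

$$\tfrac14\kappa_4m^4\ \le\ \phi-\tfrac12\nu_0m^2\ \le\ \tfrac14\kappa_4m^4(1+0.82m^2).\tag{3.11}$$

The first holds for all $m$, and the second for $m^2\le0.0145$.

For the lower bound, put $x=h/T$. The continued fraction for the Langevin function gives $\nu/T=3+x^2/B$, with $5\le B\le5+x^2/7$. For $x\le5$ this yields $(\nu/T)^2\ge9+6x^2/B\ge\frac95B$, which is equivalent to $\nu\ge\nu_0+\kappa_4m^2$. For $x>5$ the same inequality follows from $\nu/T\ge x$. We then integrate $\phi'=\nu m$.

For the upper bound, concavity gives $\nu\le\nu_0+\kappa_4m^2(\nu/\nu_0)^2$, where $\kappa_4/\nu_0=\frac35$. By continuity from $m=0$, this implies $(\nu/\nu_0)^2\le1+1.23m^2$ in the stated range. We integrate again.

*The PC states.* Here $\rho=\frac78$. In the units of Eq. (3.7), the lower bound gives $F\ge-4\rho^2=-3.0625$.

*States in $\mathcal L$.* Write $\mathbf m=\mathbf M+\boldsymbol\chi$, with $\langle M^2\rangle=\alpha^2$ and $\langle\chi^2\rangle=\beta^2$. Equations (2.9) and (2.10) give

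$$\langle\mathbf m\cdot M^2\mathbf M\rangle=\langle M^4\rangle-\langle\boldsymbol\chi\cdot\mathbf g\rangle\ge\langle M^4\rangle\Big(1-\frac{\beta}{2\alpha}\Big).$$

Hölder's inequality then gives $\langle m^4\rangle\ge\frac43\tau^4$, where $\tau=(\alpha-\beta/2)_+$.

Define $r'$ by $1/r'=1/r-1/[4(\Delta_0-r)]$. The Cauchy–Schwarz inequality gives $r\alpha^2\le r'\tau^2+(\Delta_0-r)\beta^2$. Together with Eqs. (2.14) and (3.11), this yields

$$F\ge-\tfrac12r'\tau^2+\tfrac13\kappa_4\tau^4\ge-\frac{3r'^2}{16\kappa_4}.$$

Since $r=8\delta<0.102D$, we have $F>-3.086$ in the same units.

*The mixed state.* Take $\psi=(\psi_0,0,0,0)$ and $\boldsymbol\omega\perp\mathbf z_0,\mathbf z_1$, with $X=\frac34$ and $Y=\frac38$. Both parts of Eq. (3.6) are exact eigenvectors of $\mathcal J$. The quadratic terms of $F$ equal $-6.25$ and the quartic term equals $3.125$.

In units of $r/\kappa_4$, the squared moments are $\frac38$, $\frac98$ and $\frac78\pm\sqrt{3/32}$. Since $\kappa_4=\frac35(\lambda-r)>8.39D$, all of them are below $0.0145$. Equation (3.11) therefore gives

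$$F\le-6.25+3.125\,(1+0.82\times0.0145)<-3.087.$$

This lies below both lower bounds, which proves Result 4. By continuity, the result holds on an interval of temperatures.

## IV. DISCUSSION

Equation (3.4) shows why the 2-k selection is easy to miss. If the free energy is restricted to the four soft modes, only the $\kappa_6$ term survives, and it favors partial order. The harmonic $\mathbf g$ contributes at the same order with the opposite sign, and its contribution is larger. Sixth-order anisotropy generated by noncritical modes is known from $\mathbf k=0$ order in XY pyrochlores [16]. Here the concavity property (2.3) carries the comparison to all temperatures.

The 1-k and 4-k states generate no harmonic and solve the mean-field equations exactly. A calculation that keeps their symmetry therefore gives no sign of their instability. Their degeneracy [9] is a degeneracy between saddle points. Likewise, the crossing of the 1-k and PC free energies near $0.9336J$ [5] is not a phase transition. For $D=0.2J$, Result 3 places the mixed phase between about $0.9325J$ and $0.9367J$, on both sides of that crossing. The window is narrow, but by Eq. (2.13) a ferromagnetic $J_2$ or an antiferromagnetic $J_3$ widens it rapidly.

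Raju *et al.* [3] found that further-neighbor exchange selects a wave vector on the soft line. Equation (2.12) makes this precise. Since $\sum_{n\ge2}n^2|t_n|<5\times10^{-7}D$, the function $\epsilon(\theta)$ is monotonic on $[0,\pi]$ unless $|t_1|$ is smaller than this. An incommensurate minimum on the line thus requires $J_2-3J_3$ to be tuned to within $10^{-6}D$.

Our results also suggest an interpretation of the two transitions of Gd₂Ti₂O₇ [17]. By Result 1, partial order of the 1-k or 4-k type in this model must owe its stability to fluctuations. Fluctuations supply a quartic anisotropy [9], which dominates when the moment is small. The term $-CI$ is of sixth order and gains on cooling, which favors the 2-k state seen at low temperature [12]. Moreover, $\mathbf y^{bc}$ has a net in-plane moment on each triangle, while the soft pattern has none. The harmonic therefore permits the $(\frac12\frac12\frac12)$ reflection that appears below the second transition [11].

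This interpretation is not a theory of that transition, and we have not proved long range order for the fluctuating spin system. Within mean-field theory, we have not determined the absolute minimum far below $T_c$. Nor have we determined how many L points the mixed phase uses once sixth-order terms are included.

## V. CONCLUSION

In the mean-field theory of the dipolar pyrochlore antiferromagnet, the partially ordered 1-k and 4-k states are unstable at every temperature below $T_c$, and a 2-k state always has a lower free energy. This holds for any spin and any strength of the dipolar coupling. For $D\le J$, the $(\frac12\frac12\frac12)$ order that appears at $T_c$ is 2-k. To leading order in the dispersion of the soft line, a phase with both $(\frac12\frac12\frac12)$ and $\mathbf k=0$ order separates it from the Palmer–Chalker phase. For the couplings of Ref. [3], we have shown without truncation that such a mixed state lies below both of them. It would be interesting to search for this phase in solid solutions of Gd₂Ti₂O₇ and Gd₂Sn₂O₇, whose end members show the two kinds of order [8,12].
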